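\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\odd}{{\rm odd}}
\newcommand{\bA}{\overline{A}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title[Rigidity of off-diagonal deviations]
{Rigidity of off-diagonal deviations and Koszul algebras}
\author{Claude}
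\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a positively graded commutative algebra over a field $k$, with graded deviations $\ve_{i,j}(R)$. We prove that if $\ve_{i,j}(R)=0$ for $j\ne i$ and all large $i$, then $\ve_{i,j}(R)=0$ for $j \ne i$ and all $i\geq 3$. This answers a question of Ferraro in every characteristic. It follows that a standard graded algebra is a Koszul algebra modulo a regular sequence if and only if the Poincar\'e series of $k$, divided by the series of its first linear strand, has coefficients of polynomial growth. The proof rests on a theorem on complete local rings containing a field: a variable of the minimal model which occurs in no differential has degree one. We also show that if $k$ has infinite regularity, then so does every nonzero direct summand of a syzygy of $k$.
\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a standard graded commutative algebra over a field $k$, and set $\beta_{i,j}:=\dim_k \Tor^R_i(k,k)_j$. The {\it graded deviations} of $R$ are the non-negative integers $\ve_{i,j}=\ve_{i,j}(R)$ determined by
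\begin{equation}\label{product}
\sum_{i,j}\beta_{i,j}\,s^jt^i=
\frac{\prod_{i \text{ odd},\, j}(1+s^jt^i)^{\ve_{i,j}}}
{\prod_{i \text{ even},\, j}(1-s^jt^i)^{\ve_{i,j}}}.
\end{equation}
They vanish for $j<i$, and we call those with $j>i$ {\it off-diagonal}. The algebra $R$ is Koszul if and only if all off-diagonal deviations vanish. It is a complete intersection if and only if $\ve_{i,j}=0$ for all $i\geq 3$. Both properties can be read off from the tail of the resolution of $k$.

\begin{thm}[Gulliksen \cite{G71,G80}, Avramov and Peeva \cite{AP}]\label{classical}
Let $R$ be as above.
\begin{itemize}
\item[(1)] If $\ve_{i,j}=0$ for $i\gg0$, or if the Betti numbers of $k$ have polynomial growth, then $R$ is a complete intersection.
\item[(2)] If $\reg_R(k):=\sup\{\,j-i\mid \beta_{i,j}\neq0\,\}$ is finite, then $R$ is Koszul.
\end{itemize}
\end{thm}

Ferraro \cite[Question~3.3]{F} asked whether the off-diagonal deviations are rigid in the same way: if they vanish for $i\gg0$, do they vanish for all $i\geq3$? We show that they do. Set
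$$P_R(t):=\sum_{i,j}\beta_{i,j}\,t^i \quad\text{and}\quad L_R(t):=\sum_i\beta_{i,i}\,t^i.$$
Thus $L_R(t)$ counts the first linear strand of the minimal free resolution of $k$. It is the Hilbert series of the quadratic dual ring of $R$.

\begin{thm}\label{main}
For a standard graded algebra $R$ over any field, the following are equivalent.
\begin{itemize}
\item[(1)] $\ve_{i,j}=0$ for $j\neq i$ and all large $i$.
\item[(2)] $\ve_{i,j}=0$ for $j\neq i$ and all large even $i$.
\item[(3)] The coefficients of $P_R(t)/L_R(t)$ have polynomial growth.
\item[(4)] $\ve_{i,j}=0$ for $j\neq i$ and all $i\geq3$.
\item[(5)] $R\cong Q/(f_1,\ldots,f_c)$, where $Q$ is a Koszul algebra and $f_1,\ldots,f_c$ is a $Q$-regular sequence of forms of degree at least $3$.
\end{itemize}
\end{thm}

Conditions (1)--(4) remain equivalent when the generators of $R$ have arbitrary positive degrees, which is the setting of \cite{F}. See Theorem~\ref{graded}. If $R$ has no quadratic relations, Theorem~\ref{main} is Theorem~\ref{classical}~(1). If there are no off-diagonal deviations with $i$ even, it gives Theorem~\ref{classical}~(2).

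Two parts of the picture were known. Ferraro \cite[Proposition~3.2]{F} showed that a last nonzero off-diagonal deviation cannot occur at an odd index $i\geq3$. DeBellevue \cite{D} proved the equivalence of (4) and (5), and obtained a partial rigidity result for deviations of odd index. The main difficulty is to exclude a last off-diagonal deviation at an even index $i\geq4$. Halperin \cite{H87} showed that the vanishing of a single total deviation $\sum_j\ve_{i,j}$ forces $R$ to be a complete intersection. There is no such statement for the off-diagonal part, since it can vanish in an arbitrarily long initial range without vanishing identically (Roos \cite{Ro}).

The number $\ve_{i,j}$ counts the variables of homological degree $i-1$ and internal degree $j$ in a minimal model of $R$. A last off-diagonal variable occurs in the differential of no other variable. We call a variable with this property {\it terminal}. In Theorem~\ref{terminal} we prove that a terminal variable in the minimal model of a complete local ring containing a field has degree one.

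Here is the idea. If we delete a terminal variable $y$ of odd degree $N+1\geq3$, we get a dg algebra whose homology is the polynomial ring $R[\eta]$ on the class $\eta=\partial y$ of degree $N$. Since $\eta$ is decomposable, some variable $z$ of even degree $m<N$ behaves like a root of $\eta$. In characteristic zero, the conjugates of this root produce an idempotent which cannot exist. In characteristic $p$ the root may be inseparable. In that case we join the identity functor to the shift by $m$ through a one-parameter family of autoequivalences, and apply semicontinuity. Both arguments depend on the fact that the residue field has a resolution with acyclic linear part over each finite stage of the model (Lemma~\ref{linear}).

In Proposition~\ref{summands} we also answer \cite[Question~2.4]{F}, on the regularity of homomorphic images of the syzygies of $k$. This is much easier.

Finally, we mention two related works. The argument in characteristic zero is modelled on Mathew's theorem \cite{M} that residue fields of noetherian rational $\mathbb{E}_\infty$-rings are unique, although we give a direct proof of what we need. A terminal variable is dual to a central element of the homotopy Lie algebra, so Theorem~\ref{terminal} is a case of the problem whether such elements exist in degrees greater than two (see \cite[\S4]{A89}). We make no claim about arbitrary central elements.

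\section{Preliminaries}
We refer to \cite{A98} for the basic theory of dg algebras. Our dg algebras are $\ZZ$-graded, with a differential $\partial$ of degree $-1$. They are strictly commutative: $ab=(-1)^{|a||b|}ba$, and $a^2=0$ when the degree $|a|$ is odd. We write $C[X]$ for an extension of $C$ by exterior variables of odd degree and polynomial variables of even degree. We write $C\langle X\rangle$ if divided power variables are used in even degrees.

Let $E$ be a dg algebra. A dg $E$-module is {\it perfect} if it lies in the thick subcategory of the derived category $D(E)$ generated by $E$. The perfect modules are exactly the compact objects of $D(E)$ (\cite[Theorem~5.3]{K}). If $H(E)$ is a finitely generated module over a noetherian graded ring $\Lambda$, then so is $H(W)$ for every perfect $W$.

For cycles $c=c_1,\ldots,c_s$ of even degree in $E$ and a dg $E$-module $W$, the Koszul complex is
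$$K(c;W):=W\otimes_E E[e_1,\ldots,e_s],\qquad \partial e_i=c_i.$$
It is an iterated mapping cone, so it is perfect if $W$ is. If $c$ is a regular sequence on the graded module underlying $W$, then $K(c;W)\to W/(c)W$ is a quasi-isomorphism. If the $c_i$ are boundaries in $E$, a change of variables makes $\partial e_i=0$.

{\it In this section and the next, $S=k[[x_1,\ldots,x_e]]$ is a power series ring over a field, with maximal ideal $\n$.}

\begin{dfn}
A dg algebra $A=S[X]$ is {\it minimal} if $X=\bigsqcup_{i\geq1}X_i$, where $X_i$ is a finite set of variables of degree $i$, and $\partial X\subset(\n,X)^2$. It is a {\it minimal model} of $R$ if moreover $H(A)=H_0(A)=R$.
\end{dfn}

Every ring $R=S/I$ with $I\subset\n^2$ has a minimal model (\cite[\S7.2]{A98}). For a minimal dg algebra $A$, set
$$\bA:=A/\n A\quad\text{and}\quad B(A):=A/(\n,\,X_\odd,\,\partial X_\odd),$$
where $X_\odd$ is the set of variables of odd degree. The ring $B(A)$ is commutative and is generated over $k$ by the even variables. The differential of an even variable has odd degree, so it lies in $(X_\odd)$. Hence all boundaries vanish in $B(A)$, and we have ring homomorphisms $H(A)\to H(\bA)\to B(A)$. The next observation goes back to Halperin \cite{H77}.

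\begin{lem}\label{pure}
Let $c\in\bA$ be an element of even degree which is nilpotent in $B(A)$. Then $c^r=\partial b+\nu$ for some $r\geq1$, $b\in\bA$ and $\nu\in(X_\odd)$. The element $\nu$ is nilpotent. In particular, if $c$ is a cycle, then its class in $H(\bA)$ is nilpotent.
\end{lem}

\begin{proof}
Modulo $(X_\odd)$, some power of $c$ is a sum of elements $a\,\partial v$ with $v\in X_\odd$, and $a\,\partial v\equiv\pm\partial(av)$. An element of $(X_\odd)$ lies in an ideal generated by finitely many odd variables, and such an ideal is nilpotent.
\end{proof}

\begin{lem}\label{idempotent}
Let $E$ be a dg algebra.
\begin{itemize}
\item[(1)] If $I$ is a nilpotent dg ideal, every idempotent of $H_0(E/I)$ is the image of an idempotent of $H_0(E)$.
\item[(2)] Let $c$ be a cycle of degree $0$ which is a nonzerodivisor on $E$, and assume that $H_{-1}(E)$ is a noetherian $H_0(E)$-module. Then every idempotent of $H_0(E/cE)$ lies in the image of $H_0(E)$.
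\end{itemize}
\end{lem}

\begin{proof}
(1) We may assume that $I^2=0$. Then $H(I)$ is a module over $H(E/I)$, and the connecting map $\delta:H(E/I)\to H(I)$ is a derivation. For an idempotent $u$ we have $(1-2u)\delta(u)=0$ and $(1-2u)^2=1$, so $\delta(u)=0$. Hence $u$ lies in the image of $H_0(E)$. The kernel of $H_0(E)\to H_0(E/I)$ has square zero, so $u$ lifts to an idempotent.

(2) By (1), an idempotent $u$ lifts to some $u_r\in H_0(E/c^rE)$ for every $r$. Let $w_r\in H_{-1}(E)$ be the image of $u_r$ under the connecting map of $0\to E\stackrel{c^r}{\to}E\to E/c^rE\to0$. Then $c^rw_r=0$, and the corresponding image of $u$ is $c^{r-1}w_r$. For large $r$, the elements $c^r$ and $c^{r-1}$ have the same annihilator in $H_{-1}(E)$. So $c^{r-1}w_r=0$.
\end{proof}

The resolution in the next lemma is the usual acyclic closure. Property (2) says that its linear part is acyclic. In the language of \cite{MZ} and \cite{HI}, the residue field is a weakly Koszul module over $C$.

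\begin{lem}\label{linear}
Let $C=S[V]$ be a minimal dg algebra with $V$ finite, and set $\fc:=(\n,V)$. There is a dg algebra $D=C\langle T\rangle$, where $T$ is a finite set of variables of positive degree, with the following properties.
\begin{itemize}
\item[(1)] The augmentation $D\to k$ is a quasi-isomorphism.
\item[(2)] For $i\geq0$, every cycle in $\fc^{i+1}D$ is the boundary of an element of $\fc^iD$.
\item[(3)] If $\alpha\in\fc^2$ is a cycle of odd degree $m-1$, there are elements $\gamma_i\in\fc^iD$ of degree $im$ such that $\gamma_0=1$ and $\partial\gamma_i=\alpha\gamma_{i-1}$ for $i\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
We construct $D$ together with cycles $v'\in D$, one for each $v\in V$, such that $\fc D$ is generated by the $x_i$ and the $v'$, and
\begin{equation}\label{tensor}
D=S\langle T_1,\ldots,T_e\rangle\otimes_k\bigotimes_{v\in V}k[v']\langle T_v\rangle,
\qquad \partial T_i=x_i,\quad \partial T_v=v'.
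\end{equation}
Such a description implies (1) and (2). Indeed, give weight $1$ to the $x_i$ and the $v'$, and weight $0$ to the other variables. In each degree, $D$ is the product of its weight components, and $\fc^iD$ is the part of weight at least $i$. The differential raises the weight by exactly one. By the K\"unneth formula, the homology is $k$, in weight $0$.

If $V$ is empty, we take the Koszul complex on $x_1,\ldots,x_e$. Otherwise write $C=C_0[v]$ with $v$ of maximal degree, and let $D_0$ and $\fc_0$ be attached to $C_0$ by induction. Since $\partial v$ is a cycle in $\fc_0^2$, property (2) for $D_0$ gives $b\in\fc_0D_0$ with $\partial b=\partial v$. Set $v':=v-b$. Then $D_0[v]=D_0[v']$, and $D:=D_0[v']\langle T_v\rangle$ has the form \eqref{tensor}. Moreover $\fc D=(\fc_0,v')D$, because $b\in\fc_0D_0$.

For (3), suppose that $\gamma_{i-1}$ has been chosen. Since $\alpha^2=0$, the element $\alpha\gamma_{i-1}\in\fc^{i+1}D$ is a cycle, and (2) applies.
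\end{proof}

For $j\geq0$, let $D^{\leq j}$ be the $C$-span of the monomials in $T$ of degree at most $j$. It is a dg submodule of $D$, and is semifree of finite rank. In particular, $D$ is a semifree resolution of $k$ over $C$.

The last lemma is a weak form of a result of Lech \cite{L}. We write $\ell(-)$ for length.

\begin{lem}\label{parameters}
A local ring $R=S/I$ has a system of parameters $f$ whose Koszul homology satisfies $\ell(R/fR)>2\sum_{i>0}\ell(H_i(f;R))$.
\end{lem}

\begin{proof}
If $d:=\dim R$ is zero, take the empty sequence. Otherwise let $g_1,\ldots,g_d$ be a system of parameters, so that $R$ is a finite module over $\Lambda:=k[[g_1,\ldots,g_d]]$. Since $R$ is generically free over $\Lambda$, some nonzero $h\in\Lambda$ annihilates $\Tor^\Lambda_i(R,-)$ for all $i>0$.

Set $f:=g_1^j,\ldots,g_d^j$. For $i>0$, the module $H_i(f;R)=\Tor_i^\Lambda(R,\Lambda/f\Lambda)$ is a quotient of a submodule $Z$ of $(\Lambda/f\Lambda)^{b_i}$, where $b_i$ does not depend on $j$. It is killed by $h$, so its length is at most
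$$\ell(Z/hZ)=\ell(0:_Zh)\leq b_i\,\ell(\Lambda/(f,h))=O(j^{d-1}).$$
On the other hand, $\ell(R/fR)$ is at least the multiplicity of $f$, which is at least $j^d$. So any large $j$ works.
\end{proof}

\section{Terminal variables}
Let $A=S[X]$ be a minimal dg algebra, and suppose that some even variable is not nilpotent in $B(A)$. We call such a variable $z$ {\it lowest} if its degree $m$ is as small as possible. Given a lowest variable, we use the notation
$$V:=\bigsqcup_{i<m}X_i,\qquad C:=S[V],\qquad \fc:=(\n,V)C,\qquad \alpha:=\partial z.$$
By minimality, $\alpha$ is a cycle in $\fc^2$. We fix $D$ and the elements $\gamma_i$ of Lemma~\ref{linear}.

\begin{lem}\label{integral}
Let $z$ be a lowest variable of $A$. Let $\eta\in A$ be a cycle of positive even degree, possibly zero, such that $H(\bA)$ is a finitely generated $k[\eta]$-module. Then there is an $\bA$-regular sequence $c$ of boundaries of even degree such that $A':=\bA/(c)$ has the following properties.
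\begin{itemize}
\item[(1)] The dg ideal $J:=\fc A'$ is nilpotent.
\item[(2)] The class of $z$ in $H(A'/J)$ is integral over $k[\eta]$. In particular, some power of it is a multiple of $\eta$.
\item[(3)] The class of $z$ in $H(A'/J)$ is not nilpotent.
\end{itemize}
\end{lem}

\begin{proof}
Each even variable $v\in V$ is nilpotent in $B(A)$. By Lemma~\ref{pure}, there is a boundary $c_v=v^{r_v}-\nu_v$ in $\bA$ with $\nu_v\in(X_\odd)$. The filtration of $\bA$ by the powers of $(X_\odd)$ is finite in each degree. The associated graded module is free over the polynomial ring on the even variables, and $c_v$ acts on it as $v^{r_v}$. Hence the $c_v$ form a regular sequence $c$. All elements of $V$ are nilpotent in $A'$, which gives (1).

Since $A'$ is quasi-isomorphic to $K(c;\bA)$, the $k[\eta]$-module $H(A')$ is finitely generated. Choose $r$ with $J^r=0$. The element $z-\gamma_1$ is a cycle of $A'\otimes_CD$, and $\gamma_1^r=0$ in this algebra. Therefore all the cycles
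$$(z-\gamma_1)^a=\sum_{i<r}\binom ai z^{a-i}(-\gamma_1)^i\qquad(a\geq0)$$
lie in the perfect $A'$-module $W:=A'\otimes_CD^{\leq rm}$. The augmentation of $D$ induces a map $W\to A'/J$, which sends $(z-\gamma_1)^a$ to $z^a$. So all powers of $z$ lie in the image of $H(W)$ in $H(A'/J)$, and this image is a finitely generated $k[\eta]$-module. Hence $z$ is integral. We may take the equation of integral dependence to be homogeneous. Its lower coefficients then have positive degree, so they are multiples of $\eta$. This proves (2).

The map from $\bA$ to the reduced ring of $B(A)$ kills $V$ and all boundaries. So it factors through $A'/J$, and (3) follows.
\end{proof}

The following consequence is a form of the mapping theorem of F\'elix and Halperin \cite{FH}, which was carried over to local rings by Avramov \cite{A84}.

\begin{cor}\label{nilpotent}
If $M=S[X]$ is a minimal model of a ring $R$, then every even variable occurs in the differential of some odd variable.
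\end{cor}

\begin{proof}
If an even variable $y$ does not occur in $\partial X_\odd$, then $B(M)$ is a polynomial ring in $y$ over a nonzero subring. So $M$ has a lowest variable. The space $H(M/\n M)=\Tor^S(R,k)$ is finite dimensional, and Lemma~\ref{integral} applies with $\eta=0$. Its statements (2) and (3) then contradict each other.
\end{proof}

\begin{dfn}
A variable $y$ of a minimal dg algebra $S[X]$ is {\it terminal} if $\partial X\subset S[X\setminus\{y\}]$.
\end{dfn}

\begin{thm}\label{terminal}
Every terminal variable of a minimal model has degree $1$.
\end{thm}

We deduce the theorem from the next proposition.

\begin{prop}\label{indecomposable}
Let $A=S[X]$ be a minimal dg algebra, and $\eta\in A$ a cycle of even degree $N>0$. If $H(A)$ is the polynomial ring $R[\eta]$ over $R:=H_0(A)$, then $\eta\notin(\n,X)^2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{terminal}]
Let $y$ be a terminal variable of a minimal model $M=S[X]$ of $R$. By Corollary~\ref{nilpotent}, its degree is odd. Suppose that $|y|=N+1\geq3$. Set $A:=S[X\setminus\{y\}]$ and $\eta:=\partial y$. Then $A$ is minimal, $H_0(A)=R$, and $M=K(\eta;A)$. Since $H_j(M)=0$ for $j>0$, multiplication by $\eta$ is an isomorphism $H_{j-N}(A)\to H_j(A)$ for every $j>0$. So $H(A)=R[\eta]$. The minimality of $M$ now contradicts Proposition~\ref{indecomposable}.
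\end{proof}

\begin{proof}[Proof of Proposition~\ref{indecomposable}]
Suppose that $\eta\in(\n,X)^2$. After a flat extension of $S$, we may assume that $k$ is algebraically closed.

The dg algebra $\bA$ is quasi-isomorphic to $K(x_1,\ldots,x_e;A)$. Hence $H(\bA)$ is a finitely generated $k[\eta]$-module. By Nakayama's lemma, applied to one $x_i$ at a time, we have $H_j(\bA)\neq0$ for every non-negative multiple $j$ of $N$. So $\eta$ is not nilpotent in $H(\bA)$, and by Lemma~\ref{pure} it is not nilpotent in $B(A)$.

The image of $\eta$ in $B(A)$ is a polynomial without constant term in the even variables of degree less than $N$. One of these variables is therefore not nilpotent. Thus $A$ has a lowest variable $z$, and its degree $m$ satisfies
\begin{equation}\label{range}
0<m<N.
\end{equation}
Both $m$ and $N$ are even, so $N\geq4$. We now distinguish two cases.

\medskip

\noindent{\bf Characteristic zero.}
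Take $c$, $A'$ and $J$ as in Lemma~\ref{integral}. Let $t$ be a variable of degree $2$, and regard $k[t,t^{-1}]$ as a $k[\eta]$-algebra by $\eta\mapsto t^{N/2}$. For a dg algebra $E$ over $A$, set
$$E^\sharp:=E\otimes_{k[\eta]}k[t,t^{-1}].$$
This base change is flat, so it commutes with homology and preserves nonzerodivisors. In particular, $H(A^\sharp)=R[t,t^{-1}]$ and $H_0(A^\sharp)=R$.

We claim that $H_0((A'/J)^\sharp)$ has no idempotents other than $0$ and $1$. The algebra $(A')^\sharp$ is obtained from $A^\sharp$ by dividing successively by $x_1,\ldots,x_e$ and by the members of $c$. After multiplication by a power of $t$, each of these is a cycle of degree $0$ and a nonzerodivisor at its step. The intermediate algebras are perfect over $A^\sharp$, so their homology is finitely generated over $S$ in each degree.

Let $E\to E'$ be one step, and suppose that $H_0(E)$ has only trivial idempotents. Since it is a finite algebra over the complete local ring $S$, it is local or zero. The same then holds for its image in $H_0(E')$. By Lemma~\ref{idempotent}~(2), this image contains all idempotents of $H_0(E')$. By induction, $H_0((A')^\sharp)$ has only trivial idempotents. The claim now follows from Lemma~\ref{idempotent}~(1), because $J$ is nilpotent.

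By Lemma~\ref{integral}~(2), the element $u:=zt^{-m/2}$ of $H_0((A'/J)^\sharp)$ is algebraic over $k$. By the claim, $u-\lambda$ is nilpotent for some $\lambda\in k$. Let $\omega\in k$ be a primitive $(N/2)^{\rm th}$ root of unity. The substitution $t\mapsto\omega t$ fixes $\eta$, so it induces an automorphism of $(A'/J)^\sharp$. Hence $\omega^{-m/2}u-\lambda$ is nilpotent too. Since $\omega^{m/2}\neq1$ by \eqref{range}, it follows that $u$ is nilpotent.

As $k[t,t^{-1}]$ is free over $k[\eta,\eta^{-1}]$, this means that $z^a\eta^b=0$ in $H(A'/J)$ for some $a$ and $b$. Some power of $z$ is a multiple of $\eta$, so $z$ is nilpotent in $H(A'/J)$. This contradicts Lemma~\ref{integral}~(3).

\medskip

\noindent{\bf Characteristic $p>0$.}
For each even variable $v$, the element $v^p$ is a cycle of $A$. Its class has the form $r_v\eta^{j_v}$ with $r_v\in R$. By mapping to $B(A)$, we see that $r_z$ is a unit, while $r_v$ lies in the maximal ideal of $R$ for $v\in V$. The dg algebra $\tA:=A[z^{-1}]$ is the localization of $A$ at the cycle $z^p$. Hence
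\begin{equation}\label{periodic}
H(\tA)=R[\eta,\eta^{-1}].
\end{equation}
The homology of every dg $\tA$-module $W$ is therefore periodic with period $N$. When it is finite dimensional in each degree, we set
$$\Phi(W):=\sum_{i=0}^{N-1}\dim_kH_i(W)\,\zeta^i,\qquad \zeta:=e^{2\pi\sqrt{-1}/N}\in{\mathbb C}.$$
We construct a dg module $P$ with $\Phi(P)\neq0$, and then show that $\Phi(P)=0$.

\smallskip

{\it Step 1: the module $P$.}
Choose $f$ as in Lemma~\ref{parameters}, lift it to $S$, and set $F:=K(f;\tA)$. Put $\ell_0:=\ell(R/fR)$ and $\ell_1:=\sum_{i>0}\ell(H_i(f;R))$. The spectral sequence
$$E^2_{i,j}=H_i(f;H_j(\tA))\Longrightarrow H_{i+j}(F)$$
has finitely many columns, and $E^2_{i,j}=0$ unless $N$ divides $j$. The column $i=0$ contributes at least $\ell_0-\ell_1$ to $\dim_kH_0(F)$, and nothing to $H_1(F),\ldots,H_{N-1}(F)$. The other columns together contribute at most $\ell_1$ to $H_0(F),\ldots,H_{N-1}(F)$. So the real part of $\Phi(F)$ is at least $\ell_0-2\ell_1>0$.

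Let $q$ be a multiple of $pN$. Let $c=c_1,\ldots,c_s$ now denote the sequence formed by $x_1^q,\ldots,x_e^q$ and the $v^q$, for the even variables $v\in V$. These are cycles of $C$ whose degrees are multiples of $N$, and they form a regular sequence on $C$ and on $\tA$. A power of $\n$ kills the class of $1$ in $H_0(F)$, and the $r_v$ with $v\in V$ are non-units. So we can take $q$ so large that all $c_i$ are boundaries in the dg algebra $F$. Set
$$A':=\tA/(c)\quad\text{and}\quad P:=K(f;A').$$
Then $P$ is quasi-isomorphic to $K(c;F)$. This is the tensor product of $F$ with an exterior algebra on $s$ cycles whose degrees are congruent to $1$ modulo $N$. Since $N\geq4$, we get
\begin{equation}\label{nonzero}
\Phi(P)=(1+\zeta)^s\,\Phi(F)\neq0.
\end{equation}
Note also that $\fc A'$ is nilpotent, and that $H(A')$ is a finitely generated $k[\eta,\eta^{-1}]$-module.

\smallskip

{\it Step 2: a family of twists.}
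The element $a:=\alpha/z\in\tA$ has degree $-1$ and satisfies $\partial a=0=a^2$. Let $\xi$ be a polynomial variable of degree $0$ with $\partial\xi=0$, and set $E:=A'[\xi]$. For a dg $E$-module $W$, let $\tau W$ be the same graded module with the differential $\partial+\xi a$. Then $\tau$ is an automorphism of the category of dg $E$-modules, and it commutes with shifts and mapping cones. We claim that $W$ is acyclic if and only if $\tau W$ is.

First, $W$ is acyclic if and only if $W\otimes_CD$ is. One direction holds because $D$ is semifree. For the other, suppose that $W\otimes^{\bf L}_Ck=0$. The dg module $C/(c)$ has a finite filtration, by the powers of $\fc$, whose factors are complexes of $k$-vector spaces. So $K(c;W)\simeq W\otimes^{\bf L}_CC/(c)$ is acyclic. Since $c$ annihilates $W$, the complex $W$ is a direct summand of $K(c;W)$.

Next, write $(\xi)_i:=\xi(\xi-1)\cdots(\xi-i+1)$, and consider
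$$g:=\sum_{i\geq0}(-1)^i(\xi)_i\,z^{-i}\gamma_i\ \in\ E\otimes_CD.$$
The sum is finite, because $\gamma_i\in\fc^iD$ and $\fc E$ is nilpotent. For the same reason, $g$ is a unit of degree $0$. With $\gamma_{-1}:=0$, we have
$$\partial(z^{-i}\gamma_i)=-i\,a\,z^{-i}\gamma_i+a\,z^{-(i-1)}\gamma_{i-1}.$$
Since $i(\xi)_i+(\xi)_{i+1}=\xi\,(\xi)_i$, it follows that $\partial g=-\xi ag$. Hence multiplication by $g$ is an isomorphism of complexes $W\otimes_CD\to(\tau W)\otimes_CD$. This proves the claim.

Consequently, $\tau$ induces an autoequivalence of $D(E)$. It preserves compact objects, and hence perfect modules. As $P[\xi]=K(f;E)$ is perfect, so is
$$\cP:=\tau(P[\xi]).$$
Thus $H(\cP)$ is a finitely generated $k[\xi,\eta,\eta^{-1}]$-module, and each $H_i(\cP)$ is a finitely generated $k[\xi]$-module. Let $\rho_i$ be its rank.

\smallskip

{\it Step 3: semicontinuity.}
Set $h_i:=\dim_kH_i(P)$. Since $\cP$ is a complex of free $k[\xi]$-modules, every nonzero $\varphi\in k[\xi]$ gives an exact sequence
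\begin{equation}\label{coefficients}
0\to H_i(\cP)/\varphi H_i(\cP)\to H_i(\cP/\varphi\cP)\to(0:_{H_{i-1}(\cP)}\varphi)\to0.
\end{equation}

By \eqref{periodic}, we have $H_{-1}(\tA)=0$. So we can choose elements $u_0=1,u_1,u_2,\ldots$ of degree $0$ in $\tA$ with $\partial u_j=-au_{j-1}$. Indeed, at each step the right hand side is a cycle, since $a^2=0$. Multiplication by the unit $\sum_{j<r}u_j\xi^j$ is an isomorphism of complexes
$$P\otimes_kk[\xi]/(\xi^r)\longrightarrow\cP/\xi^r\cP.$$
Therefore $\dim_kH_i(\cP/\xi^r\cP)=rh_i$ for all $r$. By \eqref{coefficients}, this dimension differs from $r\rho_i$ by a bounded function of $r$. Hence $\rho_i=h_i$.

On the other hand, $\cP/(\xi-1)\cP$ is $P$ with the differential $\partial+a$. Since $\partial(zw)=z(\partial+a)w$, multiplication by $z$ identifies its $i^{\rm th}$ homology with $H_{i+m}(P)$. Applying \eqref{coefficients} with $\varphi=\xi-1$, we obtain
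$$h_i=\rho_i\leq h_{i+m}\qquad\text{for all $i$}.$$
The sequence $(h_i)$ is periodic, so equality holds for all $i$. Thus $\Phi(P)=\zeta^m\Phi(P)$. By \eqref{range} we have $\zeta^m\neq1$, so $\Phi(P)=0$. This contradicts \eqref{nonzero}.
\end{proof}

\begin{cor}\label{cofinite}
Let $S[X]$ be a minimal model of $R$, and let $Y\subset X$ be a finite set such that $A:=S[X\setminus Y]$ is a dg subalgebra. Then $Y\subset X_1$. Moreover, $A$ is a minimal model of $Q:=H_0(A)$, the elements $\partial y$ with $y\in Y$ form a $Q$-regular sequence $f$, and $R=Q/(f)$.
\end{cor}

\begin{proof}
A variable of maximal degree in $Y$ is terminal, so $Y\subset X_1$ by Theorem~\ref{terminal}. Thus $S[X]=K(f;A)$, where $f$ is a sequence in $\n^2$.

By induction, it suffices to treat the case when $f$ has one element. For $i>0$, the module $H_i(A)/fH_i(A)$ embeds in $H_i(K(f;A))=0$. So $H_i(A)=0$ by Nakayama's lemma. The annihilator of $f$ in $Q$ is a quotient of $H_1(K(f;A))$, so it is also zero.
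\end{proof}

For $Y=X$, this is Gulliksen's theorem \cite{G71} for rings containing a field.

\section{Graded deviations}
In this section, $R=k[x_1,\ldots,x_e]/I$, where the $x_i$ have positive degrees and $I\subset(x_1,\ldots,x_e)^2$ is a homogeneous ideal. We define $\ve_{i,j}$, $P_R(t)$ and $L_R(t)$ as in the introduction.

The ring $R$ has a minimal model $M=k[X_0,X_1,X_2,\ldots]$, with $X_0=\{x_1,\ldots,x_e\}$, whose variables also carry an internal degree $\deg$, preserved by $\partial$. By the graded form of \cite[Theorem~7.2.6]{A98}, we have
$$\ve_{i,j}=\#\{\,v\in X_{i-1}\mid\deg v=j\,\}.$$
Tensoring $M$ over $k[X_0]$ with $S=k[[x_1,\ldots,x_e]]$ gives a minimal model of the completion of $R$, with the same variables and differentials. So Corollary~\ref{nilpotent} and Theorem~\ref{terminal} apply to the variables of positive homological degree in $M$.

For a variable $v$, set $\ex(v):=\deg v-|v|-1$. We call $v$ {\it diagonal} if $\ex(v)=0$, and {\it off-diagonal} otherwise.

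\begin{lem}\label{diagonal}
We have $\ex(v)\geq0$ for every variable $v$. The differential of a diagonal variable involves only diagonal variables.
\end{lem}

\begin{proof}
If a monomial $v_1\cdots v_r$ occurs in $\partial v$, then $r\geq2$ and
$$\ex(v)=\ex(v_1)+\cdots+\ex(v_r)+r-2.$$
Both statements follow by induction on $|v|$. Note that $\partial v\neq0$ when $|v|>0$. Otherwise $v$ would be a cycle, hence a boundary, whereas all boundaries are decomposable.
\end{proof}

\begin{thm}\label{graded}
Conditions {\rm (1)--(4)} of Theorem~\ref{main} are equivalent for every positively graded algebra $R$. If $R$ is standard graded, they are also equivalent to {\rm (5)}.
\end{thm}

\begin{proof}
Set $\ve_i':=\sum_{j>i}\ve_{i,j}$. Since $\ve_{i,j}=0$ for $j<i$, the series $L_R(t)$ is the product of the diagonal factors of \eqref{product}, evaluated at $s=1$. Hence
$$\frac{P_R(t)}{L_R(t)}=\frac{\prod_{i\text{ odd}}(1+t^i)^{\ve_i'}}{\prod_{i\text{ even}}(1-t^i)^{\ve_i'}}.$$

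The implication $(4)\Rightarrow(1)$ is trivial. If (1) holds, the above product is finite, which gives (3). If the denominator has $r$ factors whose degrees divide $n$, then the coefficient of $t^{nj}$ is at least $\binom{j+r-1}{r-1}$. So (3) allows only finitely many factors in the denominator, and $(3)\Rightarrow(2)$.

$(2)\Rightarrow(4)$: Let $Y$ be the set of off-diagonal variables of positive homological degree. By (2), it contains only finitely many odd variables. Suppose that $y\in Y$ is an even variable whose homological degree exceeds those of all odd variables in $Y$. Then $y$ does not occur in their differentials. By Lemma~\ref{diagonal}, it does not occur in the differential of a diagonal variable either. This contradicts Corollary~\ref{nilpotent}. Hence $Y$ is finite.

By Lemma~\ref{diagonal} again, a variable of maximal homological degree in $Y$ is terminal. Theorem~\ref{terminal} now gives $Y\subset X_1$, which is (4).

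Assume from now on that $R$ is standard graded.

$(4)\Rightarrow(5)$: We have $Y\subset X_1$, and the elements $\partial y$ with $y\in Y$ are forms of degree at least $3$. The diagonal variables generate a dg subalgebra $A$. By the proof of Corollary~\ref{cofinite}, with the graded Nakayama lemma, $A$ is a minimal model of $Q:=H_0(A)$, and these forms are a $Q$-regular sequence with quotient $R$. All deviations of $Q$ are diagonal, so $Q$ is Koszul by \eqref{product}.

$(5)\Rightarrow(4)$: Lift the $f_i$ to the polynomial ring. The Koszul complex on these lifts over a minimal model of $Q$ is a minimal model of $R$. Its off-diagonal variables lie in $X_1$.
\end{proof}

\begin{cor}
If $R$ is standard graded and defined by quadrics, but is not Koszul, then it has nonzero off-diagonal deviations $\ve_{i,j}$ for infinitely many even $i$.
\end{cor}

\begin{proof}
Otherwise (5) holds. The forms $f_i$ are then minimal relations of $R$ of degree at least $3$. So $c=0$, and $R$ is Koszul.
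\end{proof}

\begin{rem}
The corollary applies to the algebras of Roos \cite{Ro}, for which the resolution of $k$ is linear for any prescribed number of steps. Thus the first off-diagonal deviation may appear arbitrarily late, but once one appears at an index $i\geq3$, infinitely many follow.
\end{rem}

We end with \cite[Question~2.4]{F}. Ferraro proved the next statement for complete intersections. In general, he showed that its hypothesis implies condition (1) of Theorem~\ref{main}. The treatment of the odd elements below is taken from his proof. We write $\Omega^nk$ for the $n^{\rm th}$ syzygy of $k$.

\begin{prop}\label{summands}
Let $\varphi:\Omega^nk\to W$ be a homomorphism of finitely generated graded $R$-modules such that $\Ext_R(\varphi,k)\neq0$. If $\reg_R(W)<\infty$, then $\reg_R(k)<\infty$. In particular, if $R$ is standard graded and not Koszul, then every nonzero direct summand of a syzygy of $k$ has infinite regularity.
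\end{prop}

\begin{proof}
Set $U:=\Ext_R(k,k)$. It is the enveloping algebra of the homotopy Lie algebra $\pi$ of $R$, and $\pi$ has $\ve_{i,j}$ basis elements of bidegree $(i,j)$. By the Poincar\'e--Birkhoff--Witt theorem, $U$ has a filtration whose associated graded algebra is the free strictly commutative algebra on $\pi$. See \cite[\S10.2]{A98}.

Up to a shift, the left $U$-module $\Ext_R(\Omega^nk,k)$ is the ideal $U^{\geq n}$. So the image of $\Ext_R(\varphi,k)$ contains $Ug$ for some nonzero bihomogeneous $g\in U$. Since $W$ has finite regularity, $j-i$ is bounded above on the bidegrees $(i,j)$ of the nonzero elements of $Ug$.

If $\pi$ has an off-diagonal basis element $\theta$ of even degree, then $\theta^rg\neq0$ for all $r$, because $\theta$ is a polynomial variable in the associated graded algebra. This contradicts the bound. If $\pi$ has infinitely many off-diagonal basis elements of odd degree, choose $r$ of them, say $\theta_1,\ldots,\theta_r$, which do not occur in the leading form of $g$. Then $\theta_1\cdots\theta_rg\neq0$, which contradicts the bound for large $r$.

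Hence the off-diagonal factors of \eqref{product} are finite in number and lie in the numerator. So $\reg_R(k)<\infty$. For the last statement, take for $\varphi$ the projection onto the summand, and use Theorem~\ref{classical}~(2).
\end{proof}

\end{document}
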